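\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fkp}{\mathfrak{p}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

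\title[Complex conjugations and RoS Chabauty]{Products of Complex Conjugations and Restriction of Scalars Chabauty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Restriction of Scalars (RoS) Chabauty is a $p$-adic method for bounding the $S$-integral points of a curve over a number field $K$. In his approach to the $S$-unit equation, Triantafillou applies it to the projective line punctured at $q$th roots of an $S$-unit $\alpha$, for a large prime $q$. His two main theorems assert that there are no BCP obstructions if $\alpha=1$ and $K$ has no CM subfield, and no subgroup obstructions at all if $\alpha$ is not a $q$th power.

We give one short argument which excludes all subgroup obstructions, for every $\alpha$ including $\alpha=1$, when $K$ has no CM subfield. Over an arbitrary $K$, it applies unless $\alpha$ is, up to $q$th powers, an element of absolute value $1$ in a CM subfield. This exception is missing from the second of the original theorems. We show that in the exceptional case the rank formula behind that theorem is false, and that Leopoldt's conjecture implies the existence of an obstruction.
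\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ be a curve over the ring $R$ of $S$-integers of a number field $K$, and let $J$ be its generalized Jacobian. RoS Chabauty \cite{Sik13,Tri21} tries to bound $X(R)$ by intersecting the $p$-adic points of the restriction of scalars of $X$ with the $p$-adic closure of $J(R)$. The method can fail when a coset of a subgroup of large rank meets the restriction of scalars of $X$ in large dimension. Triantafillou \cite{Tri21} calls such a coset a \emph{subgroup obstruction}. Those built from base changes and Prym varieties are called \emph{BCP obstructions}. We recall the definitions in Section~\ref{sec:defs}.

\subsection{Descent, obstructions, and the $S$-unit equation}

Let $q$ be an odd prime and let $\alpha\in R^\times$. If $\alpha$ is a $q$th power, we always replace it by $1$. Put
\[
Z=\{z\in\overline{K} : z^q=\alpha,\ z\neq 1\},
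\]
and let $X_{\alpha,q}$ be the complement in $\bbP^1_R$ of the closure of $Z$. Descent reduces the $S$-unit equation to finding the $R$-points of finitely many of these curves. The main theorems of \cite{Tri21} make the following assertions for $q$ sufficiently large in terms of $K$ and $S$.
\begin{itemize}
\item[(A)] \cite[Theorem~3.8]{Tri21} If $K$ has no CM subfield, then $X_{1,q}$ has no BCP obstruction.
\item[(B)] \cite[Theorem~3.9]{Tri21} If $K$ is arbitrary and $\alpha$ is not a $q$th power, then $X_{\alpha,q}$ has no subgroup obstruction.
\end{itemize}
The proof of (A) in \cite{Tri21} rests on seven preliminary results. It uses induction on the construction of a BCP torus, counts real punctures on all forms of the curve over subfields of $K$, and compares ranks along covers. Assertion (B) is treated separately, through representations of a dihedral group. We know of no other treatment of either statement.

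\subsubsection{\textbf{Contributions of this article}}

Call $\alpha$ \emph{$q$-exceptional} if $\alpha=\beta u^q$, where $u\in K^\times$ and $\beta$ is an element of a CM subfield of $K$ with $\beta\overline{\beta}=1$. If $K$ has no CM subfield, then no $\alpha$ is $q$-exceptional.

\begin{restatable*}{theorem}{maintheorem}\label{thm:main}
Let $K$ be a number field of degree $d$. Let $S$ be the set of primes of $K$ above a finite set $S_0$ of rational primes, and put $P=\prod_{\fkp\in S}\Nm\fkp$. Suppose that $q>\max(8d^2,P^{8d})$ is prime and that $\alpha\in\cO_{K,S}^\times$ is not $q$-exceptional. Then $X_{\alpha,q}$ has no subgroup obstruction to RoS Chabauty at any prime $p\notin S_0$.
\end{restatable*}

This proves (A) in full, and strengthens it from BCP obstructions to all subgroup obstructions. It also proves (B) for every $\alpha$ that is not $q$-exceptional. In particular, it covers every curve in the algorithm proposed in \cite{Tri21}, which assumes that $K$ has no CM subfield.

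We do not prove (B) for $q$-exceptional $\alpha$, because that case contradicts Leopoldt's conjecture. Section~\ref{sec:exceptional} shows this, and gives an unconditional counterexample to the rank formula from which (B) is deduced in \cite{Tri21}. Under Leopoldt's conjecture, for large $q$, the hypothesis on $\alpha$ in Theorem~\ref{thm:main} is necessary as well as sufficient.

The main ingredient is a single Galois element $\tau$ which fixes $K$, moves the punctures, and is a product of at most $2d-1$ complex conjugations. On the characters of any torus that could give an obstruction, $\tau-1$ has rank at least $(q-1)/2$. Since rank is subadditive, complex conjugation has a $(-1)$-eigenspace of dimension at least $(q-1)/(4d-2)$. By Dirichlet's unit theorem, the torus then has too few $S$-integral points. The way in which the torus was constructed plays no role.

\subsection{Additional context}

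The combination of these cyclic covers with Skolem's method is due to Poonen \cite{Poo21}. Our estimate at the primes of $S$ is the one in \cite{Tri21}, and the construction in Section~\ref{sec:exceptional} extends \cite[Remark~3.11]{Tri21}, which treats $\alpha=1$. Lemma~\ref{lem:geometry} is the version for tori of an observation used by Dogra \cite[\S1.2]{Dog24}: the Albanese variety of a positive-dimensional subvariety of a restriction of scalars of a curve surjects onto the Jacobian of some factor. Bounding the fixed space of a linear map by multiplying its conjugates is a standard device in finite group theory; see for instance \cite{GS03}. The length bound $2d-1$ in Schreier's lemma is also well known \cite{SW92}. No result of \cite{Tri21} is used in our proofs.

As in \cite{Tri21}, we do not claim that the absence of subgroup obstructions makes the RoS Chabauty locus finite. For finiteness of Chabauty--Kim loci of large depth, see \cite[Theorem~1.1]{Dog24}.

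\subsection{Notation and Conventions}

\begin{itemize}
\item Number fields are subfields of $\bbC$. We write $R=\cO_{K,S}$ and $R_0=\cO_{\bbQ,S_0}$.
\item $\zeta$ is a primitive $q$th root of unity, and $\theta$ is a fixed element of $Z$.
\item $L$ is a finite Galois extension of $\bbQ$ containing $K$ and $Z$, and therefore $\zeta$.
\item $G=\Gal(L/\bbQ)$ and $H=\Gal(L/K)$, and $c\in G$ is complex conjugation.
\item $G_v\subset G$ and $H_\fkp\subset H$ are decomposition groups at a place $v$ of $\bbQ$ and a prime $\fkp$ of $K$. We take $G_\infty=\langle c\rangle$.
\item $X^*(T)$ is the group of geometric characters of a torus $T$.
\item As in \cite{Tri21}, dimensions of schemes are taken on generic fibers.
\end{itemize}

\section{Background on RoS Chabauty}\label{sec:background}

\subsection{Generalized Jacobians of punctured lines}

Let $X=X_{\alpha,q}$. The generalized Jacobian $J_K$ of $X_K$ is a torus, which over $L$ is the quotient of $\bbG_m^Z$ by the diagonal \cite[Chapter~V]{Ser88}. Its characters are the divisors $\sum_{z\in Z}n_z[z]$ of degree $0$, with their natural action of $H$. We write
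\[
M=X^*(J_K)\otimes\bbQ .
\]
The Abel--Jacobi map based at $\infty$ is $t\mapsto(t-z)_{z\in Z}$. It pulls the character $\sum n_z[z]$ back to the function $\prod(t-z)^{n_z}$. Any Abel--Jacobi map $j$ is a translate of a nonzero power of this one. Hence
\begin{equation}\label{eqn:nonconstant}
\chi\circ j\text{ is nonconstant for every nontrivial character $\chi$ of $J_K$.}
\end{equation}
The integral model $J/R$ is the identity component of the locally of finite type N\'eron model of $J_K$.

\subsection{Restrictions of scalars and ranks of subtori}

Put $W=\Res_{K/\bbQ}X_K$ and $A=\Res_{K/\bbQ}J_K$. Over $L$, the induced map $j\colon W\to A$ is the product of the conjugate maps $X_K^\sigma\to J_K^\sigma$, where $\sigma$ runs over the $d$ embeddings of $K$ in $L$. Thus $\dim W=d$, and
\[
X^*(A)\otimes\bbQ=\bigoplus_\sigma M_\sigma=\Ind_H^G M,
\qquad\text{where } M_\sigma=X^*(J_K^\sigma)\otimes\bbQ .
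\]

We identify a subtorus of $\Res_{R/R_0}J$ with its generic fiber, which is a subtorus $T\subset A$ defined over $\bbQ$. Then $T(R_0)=T(\bbQ)\cap J(R)$. For a fixed prime $p\notin S_0$, we write $\dim\overline{T(R_0)}$ for the dimension of the closure of this group in the $p$-adic Lie group $T(\bbQ_p)$. The following standard bound is the easy half of the unit theorem for tori \cite{Shy77}.

\begin{lemma}\label{lem:rank}
Let $T\subset A$ be a subtorus and let $V=X^*(T)\otimes\bbQ$. Then
\[
\dim\overline{T(R_0)}\leq\rank T(R_0)\leq\dim V^c+\sum_{\fkp\in S}\dim M^{H_\fkp}.
\]
\end{lemma}

\begin{proof}
Let $U\subset L^\times$ be the group of elements which are units at all primes not above $S_0$. For each prime $\ell\notin S_0$, the group $T(R_0)$ lies in a compact subgroup of $T(\bbQ_\ell)$. So evaluation of characters embeds $T(R_0)$ in $\Hom_G(X^*(T),U)$. In particular, $T(R_0)$ is finitely generated. The $p$-adic logarithms of generators of its free part span the Lie algebra of its closure, which gives the first inequality.

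Dirichlet's logarithm map embeds $U\otimes\bbR$ equivariantly in $\bigoplus_{v\in S_0\cup\{\infty\}}\bbR[G/G_v]$. By Frobenius reciprocity,
\[
\rank T(R_0)\leq\dim V^c+\sum_{\ell\in S_0}\dim V^{G_\ell}.
\]
Finally, $V$ is a quotient of $\Ind_H^GM$, and $\dim(\Ind_H^GM)^{G_\ell}=\sum_{\fkp\mid\ell}\dim M^{H_\fkp}$ by Mackey's formula.
\end{proof}

\section{Main Definitions and Statement of Main Results}\label{sec:defs}

\begin{definition}[{\cite[Definition~3.1]{Tri21}}]
Let $T\subset A$ be a subtorus defined over $\bbQ$. A coset $x\cdot T$ is a \emph{subgroup obstruction} to RoS Chabauty for $X$ at $p$ if
\begin{equation}\label{eqn:obstruction}
\dim\bigl((x\cdot T)\cap j(W)\bigr)>\dim T-\dim\overline{T(R_0)}.
\end{equation}
\end{definition}

We allow $x$ to be any geometric point of $A$. A \emph{BCP obstruction} \cite[Definition~3.7]{Tri21} is a subtorus which satisfies \eqref{eqn:obstruction} with $x=1$ and which belongs to a certain inductively defined class, the BCP tori. All we need is that every BCP obstruction is a subgroup obstruction.

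\subsection{Statement of Main Results}

\maintheorem

Since there are no $q$-exceptional elements in a field without CM subfields, we obtain the following strengthening of (A).

\begin{corollary}\label{cor:noCM}
Suppose that $K$ has no CM subfield and that $q>\max(8d^2,P^{8d})$ is prime. Then for every $\alpha\in R^\times$, the curve $X_{\alpha,q}$ has no subgroup obstruction, and hence no BCP obstruction.
\end{corollary}

\section{No subgroup obstructions when $\alpha$ is not exceptional}\label{sec:proof}

The proof has three steps. Lemma~\ref{lem:geometry} finds a copy of $M$ among the characters of any torus which could give an obstruction. Lemma~\ref{lem:cycles} says that an element of $H$ which moves one puncture moves a large part of $M$. Lemma~\ref{lem:tau} finds such an element among the short products of complex conjugations.

\begin{lemma}\label{lem:geometry}
If $(x\cdot T)\cap j(W)$ has positive dimension, then $M$ embeds $H$-equivariantly in $V=X^*(T)\otimes\bbQ$.
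\end{lemma}

\begin{proof}
The preimage of $x\cdot T$ in $\prod_\sigma X_K^\sigma$ has infinitely many geometric points, so its projection to some factor $X_K^\sigma$ is infinite. Let $\chi$ be a character of $J_K^\sigma$, viewed as a character of $A$. If $\chi$ is trivial on $T$, then it is constant on $x\cdot T$. Its pullback to $X_K^\sigma$ then takes one value infinitely often, so $\chi$ is trivial by \eqref{eqn:nonconstant}.

Thus the restriction map $\Ind_H^GM\to V$ is injective on $M_\sigma$. This map is $G$-equivariant and $G$ permutes the summands transitively, so it is also injective on $M$.
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $h\in H$, write $h\zeta=\zeta^a$, and let $m$ be the order of $a$ in $(\bbZ/q\bbZ)^\times$.
\begin{enumerate}
\item[(a)] We have $\dim M^h\leq(q-1)/m$.
\item[(b)] If $h$ moves a point of $Z$, then $h-1$ has rank at least $(q-1)/2$ on $M$.
\end{enumerate}
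\end{lemma}

\begin{proof}
The element $h$ permutes the $q$ roots $\zeta^i\theta$ of $t^q-\alpha$ by an affine map $i\mapsto ai+b$ of $\bbZ/q\bbZ$. If $m>1$, this map has one fixed point and $(q-1)/m$ cycles of length $m$. If $m=1$, it is the identity or a $q$-cycle.

Now $\dim M^h$ is one less than the number of cycles of $h$ on $Z$, counting fixed points. This gives (a). It also shows that a cycle of length $k$ contributes $k-1$ to the rank of $h-1$. In (b), at least $q-1$ points of $Z$ lie in cycles of length $k\geq2$, and for these $k-1\geq k/2$.
\end{proof}

\begin{lemma}\label{lem:tau}
If $\alpha$ is not $q$-exceptional, then some $\tau\in H$ moves a point of $Z$ and is a product of at most $2d-1$ conjugates of $c$ in $G$.
\end{lemma}

\begin{proof}
Let $N\subset G$ be the normal subgroup generated by the conjugates of $c$. The subgroup $H\cap N$ has index at most $d$ in $N$. Its coset graph is connected, so each coset has a representative which is a product of at most $d-1$ conjugates of $c$. By Schreier's lemma, $H\cap N$ is generated by elements $r_1c'r_2^{-1}$, where $r_1,r_2$ are such representatives and $c'$ is a conjugate of $c$. These are products of at most $2d-1$ conjugates of $c$. So if the conclusion fails, then $H\cap N$ fixes every point of $Z$, and hence fixes $\theta$ and $\zeta$. We deduce from this that $\alpha$ is $q$-exceptional.

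The fixed field $L^N$ is the maximal totally real subfield of $L$. Hence $C=L^N(\zeta)$ is a CM field which is Galois over $\bbQ$, and $c|_C$ is central in $\Gal(C/\bbQ)$. Put $E=K\cap C$, so that restriction $H\to\Gal(C/E)$ is surjective. If $c$ fixed $E$ pointwise, some $h\in H$ would agree with $c$ on $C$. This $h$ would fix $L^N$, and so lie in $H\cap N$, but it would invert $\zeta$. Therefore $E$ is a non-real subfield of a CM field, and so is itself CM. \emph{If $K$ has no CM subfield, the proof ends here.}

In general, the kernel of $H\to\Gal(C/E)$ lies in $H\cap N$, so it fixes $\theta$. Thus $\kappa(h)=h\theta/\theta$ defines a cocycle on $\Gal(C/E)$ with values in $\mu_q\subset C^\times$. By Hilbert's Theorem~90, there is a $\gamma\in C^\times$ with $h\gamma/\gamma=\kappa(h)^{(q+1)/2}$ for all $h\in H$. Put $\eta=\gamma/\overline{\gamma}$. Since $c|_C$ is central and inverts $\mu_q$,
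\[
h\eta/\eta=\kappa(h)^{q+1}=h\theta/\theta\qquad\text{for all }h\in H.
\]
So $u=\theta/\eta$ lies in $K^\times$. The element $\beta=\alpha/u^q=\eta^q$ lies in $K\cap C=E$ and satisfies $\beta\overline{\beta}=1$. Hence $\alpha$ is $q$-exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $x\cdot T$ is a subgroup obstruction, and put $V=X^*(T)\otimes\bbQ$. The right side of \eqref{eqn:obstruction} is nonnegative, so the left side is positive. By Lemma~\ref{lem:geometry}, $V$ contains $M$.

For $g\in G$, let $\rho(g)$ be the rank of $g-1$ on $V$. The function $\rho$ is constant on conjugacy classes. It satisfies $\rho(gg')\leq\rho(g)+\rho(g')$, because $gg'-1=g(g'-1)+(g-1)$. Taking $\tau$ from Lemma~\ref{lem:tau} and applying Lemma~\ref{lem:cycles}(b), we find
\begin{equation}\label{eqn:infinite}
\frac{q-1}{2}\leq\rho(\tau)\leq(2d-1)\rho(c)=(2d-1)(\dim T-\dim V^c).
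\end{equation}

Now let $\fkp\in S$. Since $q>P$, the prime $\fkp$ does not divide $q$. So a Frobenius element of $H_\fkp$ sends $\zeta$ to $\zeta^{\Nm\fkp}$. The order $m$ of $\Nm\fkp$ modulo $q$ satisfies $(\Nm\fkp)^m>q$. By Lemma~\ref{lem:cycles}(a) and the assumption $q>P^{8d}$,
\begin{equation}\label{eqn:finite}
\sum_{\fkp\in S}\dim M^{H_\fkp}\leq(q-1)\sum_{\fkp\in S}\frac{\log\Nm\fkp}{\log q}=(q-1)\frac{\log P}{\log q}\leq\frac{q-1}{8d}.
\end{equation}

Substituting \eqref{eqn:infinite} and \eqref{eqn:finite} into Lemma~\ref{lem:rank} and using $q-1\geq8d^2$ gives
\[
\dim T-\dim\overline{T(R_0)}\geq\frac{q-1}{4d-2}-\frac{q-1}{8d}\geq\frac{q-1}{8d}\geq d.
\]
The left side of \eqref{eqn:obstruction} is at most $\dim W=d$, so this is a contradiction.
\end{proof}

\section{Subgroup obstructions when $\alpha$ is exceptional}\label{sec:exceptional}

This section explains the hypothesis of Theorem~\ref{thm:main} and is not needed for its proof. For a totally real field $F$, Leopoldt's conjecture at $p$ says that the $p$-adic logarithms of the elements of $\cO_F^\times$ span the trace-zero hyperplane of $F\otimes\bbQ_p$.

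\begin{proposition}\label{prop:exceptional}
Let $q$ be an odd prime which is unramified in $K$, and let $\alpha\in R^\times$ be $q$-exceptional. Write $\alpha=\beta u^q$ as in the definition, taking $\beta=u=1$ if $\alpha=1$. Then there are a subtorus $T\subset A$ and a totally real field $F$ with the following properties.
\begin{enumerate}
\item[(a)] The coset $j(u)\cdot T$ meets $j(W)$ in positive dimension.
\item[(b)] We have $\rank T(R_0)\geq\dim T$.
\item[(c)] If Leopoldt's conjecture holds for $F$ at $p$, then $j(u)\cdot T$ is a subgroup obstruction for $X_{\alpha,q}$ at $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E\subset K$ be a CM field containing $\beta$. Let $E^+$ be its maximal totally real subfield, and put $e=[E^+:\bbQ]$ and $n=\#Z$. Choose $\delta\in E\smallsetminus E^+$ and set
\[
\phi(t)=\frac{\delta t-\overline{\delta}}{t-1}.
\]
Let $z\in u^{-1}Z$, so that $z^q=\beta$ and $z\neq1$. Since $\overline{z}=z^{-1}$, we have $\overline{\phi(z)}=\phi(z)$. Complex conjugation commutes with every embedding of $E$, so the same computation applies to each Galois conjugate of $\phi(z)$. Thus $\phi(z)$ is totally real.

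The set $Z$ is a single $H$-orbit. For $\alpha=1$ this holds because $q$ is unramified in $K$, and otherwise because $\alpha$ is not a $q$th power. So $f(t)=\prod_{z\in u^{-1}Z}(t-\phi(z))$ is irreducible, with coefficients in $E\cap\bbR=E^+$. A root of $f$ generates a totally real extension $F/E^+$ of degree $n$.

Let $Y=\bbP^1_{E^+}\smallsetminus\{f=0\}$, with generalized Jacobian $J_Y$. The map $t\mapsto\phi(t/u)$ identifies $X_K$ with $Y_K$ and sends $u$ to $\infty$. It gives a subtorus
\[
T=\Res_{E^+/\bbQ}J_Y\cong(\Res_{F/\bbQ}\bbG_m)/(\Res_{E^+/\bbQ}\bbG_m)
\]
of $A$, of dimension $e(n-1)$. The map $j(u)^{-1}\cdot j$ is a nonzero power of the Abel--Jacobi map of $Y$ based at $\infty$, which is defined over $E^+$. Hence $j(u)\cdot T$ contains $j(\Res_{E^+/\bbQ}Y)$, which has dimension $e$. This proves (a).

The quotient map $\Res_{F/\bbQ}\bbG_m\to T$ carries a finite-index subgroup of $\cO_F^\times$ into $T(R_0)$. The group $\cO_F^\times/\cO_{E^+}^\times$ has rank $(en-1)-(e-1)=\dim T$, which proves (b).

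The Lie algebra of $T(\bbQ_p)$ is $(F\otimes\bbQ_p)/(E^+\otimes\bbQ_p)$. The trace-zero hyperplane surjects onto it, since $1\in E^+$ has nonzero trace. So Leopoldt's conjecture gives $\dim\overline{T(R_0)}=\dim T$, and (c) follows from (a).
\end{proof}

\begin{example}
Take $K=\bbQ(i)$, $S_0=\{2,5\}$ and $\alpha=(2+i)/(2-i)$. This element has valuation $1$ at $2+i$, so it is not a $q$th power for any prime $q$. It is $q$-exceptional for every odd $q$, with $u=1$. Since $1-\alpha\in R^\times$, the point $j(u)$ is integral.

Proposition~\ref{prop:exceptional} gives a subtorus $T\cong(\Res_{F/\bbQ}\bbG_m)/\bbG_m$ of $A$, where $F$ is totally real of degree $q$. For instance, when $q=3$ and $\delta=i$, the field $F$ is defined by $t^3-6t^2-3t+2$. By Dirichlet's theorem,
\[
\rank T(\bbZ)=q-1=\dim T,
\]
whereas \cite[Lemma~6.1]{Tri21} asserts that $\rank T(\bbZ)=\frac12\dim T$. The proof of that lemma needs complex conjugation to act nontrivially on the Kummer subgroup $\bbZ/q\bbZ$ of the Galois group. Here the splitting field is CM, so complex conjugation is central.

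Finally, by Proposition~\ref{prop:exceptional}(c), assertion (B) for this one $\alpha$ would imply that, for all large $q$, Leopoldt's conjecture fails for $F$ at every prime $p\nmid10q$.
\end{example}

\end{document}
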